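\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\rr}{\mathbb R}
\newcommand{\nh}{\nabla_{\mathbb H}}
\newcommand{\hs}{\tilde h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\rad}{\mathsf r}
\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quantitative rigidity in Heisenberg groups]{Quantitative rigidity of horizontally totally geodesic hypersurfaces in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pinamonti and Verzellesi proved that in $\hn$, $n\ge2$, a closed connected $C^2$ hypersurface with vanishing symmetric horizontal second fundamental form $\hs$ is a hyperplane. We show that every closed connected $C^2$ hypersurface lies, at every point and scale, within relative distance $C(n)\|\hs\|_{L^{2n+1}}$ of a hyperplane. The exponent and the linear rate are optimal. On closed non-characteristic hypersurfaces, the full horizontal second fundamental form satisfies $\|h\|_{L^m}\le C\|\hs\|_{L^m}$ exactly when $2n+1<m<\infty$. We also classify ruled hypersurfaces which are only $C^1$ or $\mathbb H$-regular, with no global assumption.
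\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to turn a rigidity theorem for hypersurfaces of the Heisenberg group $\hn$ into sharp estimates. A $C^2$ hypersurface $S\subseteq\hn$ carries a horizontal area measure $\sigma$ and, outside its characteristic set $S_0$, a horizontal second fundamental form $h$. This form need not be symmetric, and $S$ is \emph{horizontally totally geodesic} when the symmetric part $\hs$ vanishes. Pinamonti and Verzellesi \cite{PV} proved that this is equivalent to a ruling property and that, for $n\ge 2$, a closed connected hypersurface with this property is a hyperplane. Here and below, \emph{closed} means closed as a subset. For $n=1$ the helicoid is a counterexample.

The theorem of \cite{PV} is the last step of the Schoen--Simon--Yau scheme developed in \cite{GPV}, which gives a conditional Bernstein theorem in $\mathbb H^2$. Giovannardi and Verzellesi \cite{GV} have since shown that the unconditional Bernstein theorem fails for all $n\ge2$. Integral bounds for $\hs$, like those of \cite{GPV}, raise the question of what they imply when $\hs\not\equiv0$. Two difficulties appear. The form $\hs$ gives no pointwise control on the derivatives of the horizontal normal. Moreover, the horizontal normal of a hyperplane may take every value, because of its characteristic point.

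Let $d$ be the homogeneous distance of Section \ref{s:pre}, with open balls $B(p,r)$, and set
\[
\dd_{p,r}(S,P)=\frac1r\max\Big\{\sup_{S\cap B(p,r)}d(\cdot,P),\ \sup_{P\cap B(p,r)}d(\cdot,S)\Big\}.
\]

\begin{theorem}[Main Theorem]\label{t:main}
For $n\ge2$ there are $C,\eps>0$, depending only on $n$, with the following property. Let $S\subseteq\hn$ be a closed connected hypersurface of class $C^2$. For every $p\in S$ and $r>0$ there is a hyperplane $P$ such that
\[
\dd_{p,r}(S,P)\le C\,\|\hs\|_{L^{2n+1}(S,\sigma)}.
\]
If $\|\hs\|_{L^{2n+1}(S,\sigma)}\le\eps$, then $S$ has at most one characteristic point, and
\[
C^{-1}r^{2n+1}\le\sigma(S\cap B(p,r))\le Cr^{2n+1}\qquad\text{for all }p\in S,\ r>0.
\]
\end{theorem}

The rigidity theorem of \cite{PV} is the case $\hs\equiv0$. We assume nothing about minimality, area growth, graph structure or the characteristic set. Neither the exponent nor the linear rate can be improved (Example \ref{e:sharp}). The constants come from a compactness argument and are not explicit. We now describe the proof and the other results.

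\subsection*{A local estimate}
Let $S(q,r)$ be the connected component of $S\cap B(q,r)$ containing $q$. If $S$ is a closed subset of an open set $U$, we define
\[
\kappa(S,U)=\sup\bigg\{\frac{r\int_{S(q,r)}|\hs|\,d\sigma}{r^{2n+1}+\sigma(S(q,r))}\ :\ q\in S,\ \overline{B(q,r)}\subseteq U\bigg\}.
\]
This quantity is invariant under left translations and dilations. By H\"older's inequality,
\begin{equation}\label{holder}
\kappa(S,U)\le\|\hs\|_{L^{2n+1}(S)},\qquad \kappa(S,B(p,R))\le R^{1-\frac{2n+1}m}\|\hs\|_{L^m(S)}\quad(m\ge2n+1).
\end{equation}
It is strictly weaker than the norm in Theorem \ref{t:main}. For instance, the cone $\{t=\lambda x_1y_1\}$, with $\lambda>0$ small, has $\kappa\le C\lambda$ and infinite $L^{2n+1}$ norm.

\begin{theorem}\label{t:loc}
For $n\ge2$ there are $C,\eps>0$, depending only on $n$, with the following property. Let $S\ni p$ be a $C^2$ hypersurface, closed in $U=B(p,600r)$, with $\kappa(S,U)\le\eps$, and let $S'=S(p,4r)$. Then
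\[
\dd_{p,r}(S',P)\le C\kappa(S,U)
\]
for some hyperplane $P$. The set $S'$ contains at most one characteristic point, and $C^{-1}r^{2n+1}\le\sigma(S'\cap B(p,r))\le Cr^{2n+1}$. Moreover, Theorem \ref{t:main} holds with $\kappa(S,\hn)$ in place of $\|\hs\|_{L^{2n+1}}$.
\end{theorem}

When $n\ge2$, the group $\hn$ contains horizontal two-dimensional planes. The average total curvature of the sections of $S$ by these planes is bounded by $\int|\hs|\,d\sigma$, and the skew part of $h$ does not enter. This yields an improvement of flatness and an area bound, which we propagate from small to large scales.

\subsection*{A Korn-type inequality}
A closed connected non-characteristic hypersurface with $\hs\equiv0$ is a vertical hyperplane \cite{PV}, so that $h\equiv0$. The next result is the quantitative form of this fact, in the exact range of exponents.

\begin{theorem}\label{t:korn}
Let $n\ge2$ and $1\le m\le\infty$. There is a constant $C=C(n,m)$ such that
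\[
\|h\|_{L^m(S,\sigma)}\le C\|\hs\|_{L^m(S,\sigma)}
\]
for all closed non-characteristic $C^2$ hypersurfaces $S\subseteq\hn$ if and only if $2n+1<m<\infty$.
\end{theorem}

\subsection*{Ruled hypersurfaces of low regularity}
Following \cite{PV}, we call $S$ \emph{ruled} if, for each non-characteristic $p\in S$, it contains a neighborhood of $p$ in $p\cdot\mathcal HT_pS$, where $\mathcal HT_pS$ is the horizontal tangent space. Ruled $C^1$ hypersurfaces are classified in \cite{PV} when $S$ is closed and $S_0$ is countable. We remove both assumptions. We also allow the $\mathbb H$-regular hypersurfaces of \cite{FSSC}, which may be fractal in the Euclidean sense.

\begin{theorem}\label{t:ruled}
Let $n\ge2$. A connected hypersurface which is of class $C^1$, or $\mathbb H$-regular, is ruled if and only if it is an open subset of a hyperplane.
\end{theorem}

Several earlier ideas are related to these results. For smooth hypersurfaces, the local equation $\hs=0$ is a special case of the umbilicity studied in \cite{CCHY}. Integral geometry of horizontal lines is used in \cite{CKN,NY} to prove that almost monotone sets are close in measure to half-spaces. The slicing along cosets of $\mathbb H^{n-1}$ in Section \ref{s:ruled} and Lemma \ref{l:alpha} follows Chousionis, Li and Young \cite{CLY}. Lemma \ref{l:affine} is a local variant of results on horizontally affine functions in \cite{LMR}. The Euclidean models for Theorem \ref{t:main} are the theory of Reifenberg flat and chord-arc surfaces \cite{R,Se,To} and the linear rigidity estimate of \cite{DM}. Lemma \ref{l:hardy} is modeled on Hardy's inequality for exponents above the dimension \cite{Le}.

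\subsection*{Plan of the paper}
Section \ref{s:pre} fixes the notation, and Section \ref{s:ruled} proves Theorem \ref{t:ruled}. Section \ref{s:sheet} studies hypersurfaces which are almost flat at all scales. Section \ref{s:cont} shows how to pass from one scale to a larger one. Theorems \ref{t:main} and \ref{t:loc} are proved in Section \ref{s:main}, and Theorem \ref{t:korn} in Section \ref{s:korn}.

\section{Preliminaries}\label{s:pre}
From now on $n\ge2$ and $N=2n+1$. Hypersurfaces are embedded, without boundary and, except in Section \ref{s:ruled}, of class $C^2$. The constants $C,c>0$ depend only on $n$, and also on $m$ in Section \ref{s:korn}. Other dependences are displayed.

\subsection{The Heisenberg group}
We write $z=(\bar x,\bar y)\in\rr^{2n}$, $Jz=(-\bar y,\bar x)$ and $Q(z,z')=\langle z,Jz'\rangle$. The group law of $\hn=\rr^{2n}\times\rr$ is
\[
(z,t)\cdot(z',t')=(z+z',t+t'+Q(z,z')),
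\]
and the dilations are $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. We identify $v\in\rr^{2n}$ with the point $(v,0)$ and with the left-invariant field $Z_v=\langle v,D_z\rangle+Q(z,v)T$, where $T=\partial_t$. The horizontal gradient is defined by $\langle\nh F,v\rangle=Z_vF$. Thus $[Z_v,Z_w]=2Q(v,w)T$ and $\nh t=-Jz$. We set
\[
\|(z,t)\|=\max\{|z|,|t|^{1/2}\},\qquad d(p,q)=\|p^{-1}\cdot q\|,\qquad \Phi_{p,r}(q)=\delta_{1/r}(p^{-1}\cdot q),
\]
and $B_r=B(0,r)$. The maps $\Phi_{p,r}$ are affine, balls are convex, and the Euclidean segment $[p,q]$ has $d$-diameter $d(p,q)$. On $B_K$ we have $c_K|p-q|\le d(p,q)\le C_K|p-q|^{1/2}$. Diameters refer to $d$, while \emph{within $\eta$} refers to the Euclidean distance.

Two hyperplanes are \emph{$\eta$-close} if they have affine equations with unit gradient whose coefficients differ by at most $\eta$. If $q\in P$ and $B(q,s)\subseteq B_K$, then
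\begin{equation}\label{close}
P\cap B(q,s)\text{ lies within $\eta$ of }P'\quad\Longrightarrow\quad P\text{ and }P'\text{ are $C(K,s)\eta$-close}.
\end{equation}

\subsection{Hypersurfaces}
Write $S$ locally as $\{F=0\}$ with $DF\ne0$. Then $\sigma=|\nh F|\,|DF|^{-1}\mathcal H^{2n}$ on $S$, and $S_0=S\cap\{\nh F=0\}$. The set $S_0$ has empty interior in $S$, even if $S$ is only $C^1$. Indeed, a graph $t=u(z)$ cannot satisfy $Du=-Jz$ on an open set. Outside $S_0$ we set
\[
\nu=\frac{\nh F}{|\nh F|},\qquad\alpha=\frac{TF}{|\nh F|},\qquad h(v,w)=\frac{Z_vZ_wF}{|\nh F|}\quad\text{for }v,w\in\mathcal HTS=\nu^\perp.
\]
Hence $h=\hs+\alpha Q$ and
\begin{equation}\label{norms}
|h|^2=|\hs|^2+2(n-1)\alpha^2.
\end{equation}

\subsection{Blow-ups}
Let $q_k\to q$ in $S$ and $s_k\to0$. By Taylor's formula, in $C^2_{\rm loc}$,
\[
F(q_k\cdot\delta_{s_k}(z,t))=s_k\langle\nh F(q_k),z\rangle+s_k^2\big(TF(q)t+\tfrac12Z_z^2F(q)\big)+o(s_k^2).
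\]
So, along a subsequence, $\Phi_{q_k,s_k}(S)$ has defining functions converging in $C^2_{\rm loc}$ to
\begin{equation}\label{blow}
\langle a,z\rangle+b\big(t+\tfrac12\langle Mz,z\rangle\big),\qquad |a|^2+b^2=1.
\end{equation}
If $q\notin S_0$, then $(a,b)=(\nu(q),0)$. If $q\in S_0$, then $M=M_q$ is the symmetric matrix with $\langle M_qv,v\rangle=Z_v^2F(q)/TF(q)$, and $(a,b)$ is the limit direction of $(\nh F(q_k)/s_k,TF(q))$.

\subsection{Horizontal sections}
Let $\Pi\subseteq\rr^{2n}$ be a subspace of dimension $1$ or $2$ which is isotropic for $Q$. Let $W=\Pi^\perp\times\rr$, and let $\nu_\Pi$ be the orthogonal projection of $\nu$ on $\Pi$. The map $(y,v)\mapsto y\cdot v$ is a volume preserving diffeomorphism $W\times\Pi\to\hn$, and it turns $Z_v$ into $\partial_v$ for $v\in\Pi$. The coarea formula gives, for Borel $g\ge0$,
\begin{equation}\label{coarea}
\int_W\int_{S\cap y\cdot\Pi}g\,d\mathcal H^{\dim\Pi-1}\,dy=\int_Sg\,|\nu_\Pi|\,d\sigma.
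\end{equation}
Let $\dim\Pi=2$. By Sard's theorem, almost every coset $y\cdot\Pi$ is transversal to $S$. The section is then a union of plane $C^2$ curves with curvature $|\hs(v,v)|/|\nu_\Pi|$, where $v$ is the unit tangent. Therefore
\begin{equation}\label{crofton}
\int_W\big(\text{total curvature of }S\cap y\cdot\Pi\big)\,dy\le\int_S|\hs|\,d\sigma.
\end{equation}
Let $\nu$ be a unit vector and $v\in\nu^\perp\setminus\rr J\nu$. Then $\nu\notin\operatorname{span}(v,Jv)$, so there is $w\perp v,Jv$ with $\langle w,\nu\rangle\neq0$. Thus
\begin{equation}\label{plane}
\Pi=\operatorname{span}(v,w)\text{ is isotropic and }\Pi\cap\nu^\perp=\rr v.
\end{equation}
Since $n\ge2$, these vectors $v$ are dense in $\nu^\perp$.

\subsection{Horizontally affine functions}
\begin{lemma}\label{l:affine}
Let $\Omega$ be a connected open subset either of the non-characteristic part of a hyperplane, or of a left coset of $\{w,Jw\}^\perp\times\rr\cong\mathbb H^{n-1}$, where $w\ne0$. If $u\in C(\Omega)$ is affine on every horizontal segment in $\Omega$, then $u$ is affine.
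\end{lemma}
\begin{proof}
Let $\vartheta$ be the restriction of $dt-Q(z,dz)$ to $\Omega$. It does not vanish, and at no point is $\ker\vartheta$ isotropic. We use Euclidean distributional derivatives, for which $(D_Z\vartheta)(X)=-Q(Z,X)$. Let $X,Y,Z$ be smooth local sections of $\ker\vartheta$.

Differentiating $u(x+sX(x))$ twice in $s$ gives $D^2u(X,X)=0$. So $D^2u=\vartheta\otimes\mu+\mu\otimes\vartheta$ for a distributional one-form $\mu$, and
\[
D^3u(Z,X,Y)=-Q(Z,X)\mu(Y)-Q(Z,Y)\mu(X).
\]
The left side is symmetric and vanishes for $X=Y=Z$, so it vanishes identically. Choose $X,Z$ with $Q(Z,X)=1$. Taking $Y=X$ gives $\mu(X)=0$, and then $\mu(Y)=0$ for all $Y$. Hence $D^2u=\lambda\,\vartheta\otimes\vartheta$ for a distribution $\lambda$. If $\vartheta(R)=1$, then $D^3u(Z,X,R)=-\lambda Q(Z,X)$. Symmetry in $Z,X$ forces $\lambda=0$.
\end{proof}

\section{Ruled hypersurfaces of low regularity}\label{s:ruled}
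An $\mathbb H$-regular hypersurface is locally the zero set of a continuous function $F$ with continuous non-vanishing horizontal gradient. All its points count as non-characteristic, and $\mathcal HT_pS=\nh F(p)^\perp$.

\begin{proof}[Proof of Theorem \ref{t:ruled}]
Hyperplanes are ruled because left translations are affine. Conversely, let $S\ni0$ be ruled and $\mathbb H$-regular, and let $\nu=\nu(0)$.

Fix $w$ with $\langle w,\nu\rangle>0$. Near $0$ the function $F$ increases strictly along $Z_w$. So, near $0$, we have $S=\{y\cdot\varphi(y)w\}$ with $\varphi$ continuous on a neighborhood of $0$ in $w^\perp\times\rr$. If $v\perp w,Jw$, the function $(s,\lambda)\mapsto F(y\cdot(sv+\lambda w))$ is $C^1$. Hence $s\mapsto\varphi(y\cdot sv)$ is $C^1$. By the ruling property its graph locally coincides with its tangent line, so it is affine. By Lemma \ref{l:affine}, $\varphi$ is affine on each set $\{\langle z,Jw\rangle=\xi\}$, and there $y\cdot\lambda w=y+\lambda(w,\xi)$. Thus, in a fixed neighborhood of $0$, each slice $S\cap\{\langle z,Jw\rangle=\xi\}$ is an open piece of an affine space of dimension $2n-1$.

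Take a unit vector $e\perp\nu,J\nu$. We use $w_1=\nu$, $w_2=\nu+e$ and $w_3=w_1+w_2$, and we write $\lambda_i=\langle z,Jw_i\rangle$. For $i=1,2$ let $L_i$ be the linear space containing the slice $S\cap\{\lambda_i=0\}$ as an open piece. We have $Je\in L_1$ and $\lambda_2(Je)=1$. So
\[
L_1\cap L_2=L_1\cap\ker\lambda_2=L_2\cap\ker\lambda_1
\]
has dimension $2n-2$, and $P=L_1+L_2$ is a hyperplane. For small $\xi\ne0$, the slice $S\cap\{\lambda_3=\xi\}$ contains open pieces of the two disjoint $(2n-2)$-dimensional spaces $L_i\cap\{\lambda_3=\xi\}$. So this slice lies in $P$, and by continuity the same holds for $\xi=0$. By invariance of domain, $S$ coincides with $P$ near $0$. Connectedness concludes the $\mathbb H$-regular case.

If $S$ is $C^1$, let $\Omega$ be a component of $S\setminus S_0$. It is $\mathbb H$-regular, hence open in a hyperplane $P$. A boundary point of $\Omega$ in $S$ is characteristic and has tangent space $P$. Since $P$ has at most one characteristic point, there is at most one such boundary point. Removing a point does not disconnect $S$, so $S=\overline\Omega\cap S\subseteq P$.
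\end{proof}

\section{Almost flat sheets}\label{s:sheet}
For a set $V\ni q$, let $\beta_V(q,s)$ be the least Euclidean Hausdorff distance between $\Phi_{q,s}(V)\cap B_1$ and $P\cap B_1$, among hyperplanes $P\ni0$. We fix an optimal $P$, denote its unit normal by $(a(q,s),b(q,s))$, and set $P_{q,s}=\Phi_{q,s}^{-1}(P)$. Since $B_1$ is convex, $\beta_V(q,s)\le C\eta$ as soon as, for some hyperplane $P$, the set $\Phi_{q,s}(V)\cap B_1$ lies within $\eta$ of $P$ and $P\cap B_1$ lies within $\eta$ of $\Phi_{q,s}(V)$.

\begin{definition}
An \emph{$\eta$-sheet} in a ball $B$ is a hypersurface $\Sigma$, closed in $B$, such that $\beta_\Sigma(q,s)\le\eta$ whenever $q\in\Sigma$ and $B(q,s)\subseteq B$.
\end{definition}

In this section $\eta$ and $\eta'$ are smaller than a dimensional constant. In the next two lemmas $\Sigma$ is an $\eta$-sheet in $B$, $q\in\Sigma$ and $B(q,s)\subseteq B$. Since $B$ is simply connected, there is a locally constant function $\chi:B\setminus\Sigma\to\{\pm1\}$ which changes sign across $\Sigma$.

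\begin{lemma}\label{l:sep}
Let $\ell$ be affine with unit gradient, and suppose $|\ell|\le\eta'$ on $\Phi_{q,s}(\Sigma)\cap B_1$. Then every path in $B_1$ from $\{\ell>\eta'\}$ to $\{\ell<-\eta'\}$ meets $\Phi_{q,s}(\Sigma)$. Moreover $\sigma(\Sigma\cap B(q,s))\ge cs^N$.
\end{lemma}
\begin{proof}
Let $v(q,s)$ be the proportion of the volume of $B(q,s)$ on which $\chi=1$. By flatness, $v$ differs by at most $C\eta$ from one of $0,\frac12,1$. It is continuous in $(q,s)$, and by \eqref{blow} it tends to $\frac12$ as $s\to0$ at non-characteristic points. These points are dense, so $|v-\frac12|\le C\eta$ always. Therefore $\chi$ has opposite values on the convex sets $B_1\cap\{\pm\ell>\eta'\}$, which proves the first claim.

Now take $\ell=\langle a,z\rangle+bt$ with $(a,b)=(a,b)(q,s)$. Since $\nh\ell=a-bJz$, there is a point of $\{\ell=0\}\cap\overline B_{1/2}$ where $|\nh\ell|\ge\frac1{10}$. The horizontal lines in the direction of this gradient, through a fixed neighborhood of the point, all meet $\Phi_{q,s}(\Sigma)\cap B_1$. The area bound follows from \eqref{coarea}.
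\end{proof}

Let $q'\in\Sigma$ with $\Phi_{q,s}(q')=(z',t')\in B_{1/2}$, and let $(a,b)=(a,b)(q,s)$. In the coordinates $\Phi_{q',s/2}$, the function $\langle a,z\rangle+bt$ has gradient $\frac12(a-bJz',b/2)$, whose length is bounded below. By \eqref{close},
\begin{equation}\label{slope}
(a,b)(q',s/2)=\pm\frac{(a-bJz',b/2)}{|(a-bJz',b/2)|}+O\big(\beta_\Sigma(q,s)+\beta_\Sigma(q',s/2)\big).
\end{equation}

\begin{lemma}\label{l:slope}
\textup{(i)} If $C\eta\le\mu\le\frac12$ and $|a(q,s)|\ge\mu$, then $|a(q,2^{-j}s)|\ge\mu$ for all $j\in\mathbb N$.

\textup{(ii)} If $|a(q,s)|\le\frac1{10}$, then $\Sigma$ has a characteristic point in $\overline{B(q,s/2)}$.
\end{lemma}
\begin{proof}
For (i), formula \eqref{slope} with $q'=q$ gives
\[
|a(q,s/2)|\ge\frac{2|a|}{\sqrt{1+3|a|^2}}-C\eta\ge\frac32\mu-C\eta\ge\mu.
\]
For (ii), the point $(-Ja/b,0)$ lies on the optimal hyperplane. Choose $q_1\in\Sigma$ with $\Phi_{q,s}(q_1)$ within $\eta$ of it. Then $d(q,q_1)<s/4$, and $|a(q_1,s/2)|\le C\eta\le\frac1{10}$ by \eqref{slope}. Iterating, we find points $q_j$ converging in $\Sigma\cap\overline{B(q,s/2)}$, with $|a(q_j,2^{-j}s)|\le\frac1{10}$. By \eqref{blow} the limit is characteristic.
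\end{proof}

\begin{proposition}[Improvement of flatness]\label{p:flat}
For every $\theta\in(0,1)$ there is $\zeta_\theta>0$ with the following property. If $0<\eta\le\zeta_\theta$ and $\Sigma\ni0$ is an $\eta$-sheet in $B_2$ with $\int_\Sigma|\hs|\,d\sigma\le\zeta_\theta\eta$, then $\beta_\Sigma(0,1)\le\theta\eta$.
\end{proposition}
\begin{proof}
Otherwise there are $\eta_k$-sheets $\Sigma_k$ with $\eta_k\to0$, $\int_{\Sigma_k}|\hs|\,d\sigma=o(\eta_k)$ and $\beta_{\Sigma_k}(0,1)>\theta\eta_k$. Let $\ell_k$ be a linear function with unit gradient vanishing on the hyperplane $P_{0,2}$ of $\Sigma_k$. We may assume that $\ell_k\to\ell$. Set $P=\ker\ell$ and $u_k=\ell_k/\eta_k$, so that $|u_k|\le C$ on $\Sigma_k$.

\textbf{Step 1.} Let $q\in\Sigma_k\cap B_{3/2}$, $s\le\frac12$ and $q'\in\Sigma_k\cap B(q,s)$. By \eqref{close}, $P_{q,s}$ is $C(s)\eta_k$-close to $\ker\ell_k$. It contains $q$, and $q'$ lies within $Cs\eta_k$ of it, because $\Phi_{q,s}^{-1}$ is $Cs$-Lipschitz. Hence
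\[
|u_k(q)-u_k(q')|\le C(s)|q-q'|+Cs.
\]
So the $u_k$ are equicontinuous. Along a subsequence there is $u\in C(P\cap B_{3/2})$ such that $u_k(q_k)\to u(x)$ whenever $\Sigma_k\ni q_k\to x\in B_{3/2}$.

\textbf{Step 2.} Let $x\in P\cap B_{3/2}$ be non-characteristic, with horizontal normal $\nu$. Let $v$, $w$ and $\Pi$ be as in \eqref{plane}, with $|v|=1$. The coset $x\cdot\Pi$ is transversal to $P$, so the cosets through any neighborhood of $x$ in $P$ form a set of positive measure. By \eqref{crofton} and a diagonal argument, there are $y_k\to x$ in $P$ such that $\Sigma_k\cap y_k\cdot\Pi$ is a transversal section of total curvature $o(\eta_k)$. Applying Lemma \ref{l:sep} to short segments through $y_k$ in the direction $w$, we find points $q_k\to x$ on these sections.

The section through $q_k$ is closed in $B_2$. So its arclength parametrization is defined for $|s|<\frac32-\|x\|$, and it equals $q_k\cdot sv_k+o(\eta_k)$ with $v_k\in\Pi$ a unit vector. Any limit of these segments lies in $P$, so we may assume $v_k\to v$. Since $u_k(q_k\cdot sv_k)$ is affine in $s$, so is $u(x\cdot sv)$. By continuity this holds for all $v\in\nu^\perp$.

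\textbf{Step 3.} The hyperplane $P$ has at most one characteristic point, so $u$ is affine by Lemma \ref{l:affine}. As $u(0)=0$, it extends to a linear function on $\rr^{N}$. Then $\ell_k-\eta_ku=o(\eta_k)$ uniformly on $\Sigma_k\cap B_{5/4}$. By Lemma \ref{l:sep}, each point of $\ker(\ell_k-\eta_ku)\cap B_1$ lies within $o(\eta_k)$ of $\Sigma_k$. Thus $\beta_{\Sigma_k}(0,1)=o(\eta_k)$, a contradiction.
\end{proof}

\begin{proposition}[Area bound]\label{p:area}
If $\Sigma\ni0$ is an $\eta$-sheet in $B_2$, there is $q_*\in\Sigma\cap B_1$ with
\[
\sigma\big(\Sigma\cap B_1\setminus B(q_*,1/4)\big)\le C_1\Big(1+\int_\Sigma|\hs|\,d\sigma\Big),
\]
where $C_1$ depends only on $n$.
\end{proposition}
\begin{proof}
Let $q=(z_q,t_q)\in\Sigma\cap B_1$ satisfy $|a(q,1)|<\mu$. Then $P_{q,1}$ is $C\eta$-close to $P_{0,2}$ and $C\mu$-close to $\{t=t_q+Q(z_q,z)\}$. So any two such points lie within $C(\mu+\eta)$ of each other. We fix $\mu=\mu(n)$ so small that they all belong to one ball $B(q_*,1/4)$. By Lemma \ref{l:slope},
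\begin{equation}\label{mu}
|a(q,2^{-j})|\ge\mu\qquad\text{for all }j\ge0\text{ and }q\in\Sigma':=\Sigma\cap B_1\setminus B(q_*,1/4).
\end{equation}

By \eqref{plane} and the compactness of the sphere, there are a finite family $\mathcal F$ of isotropic planes and $c_*>0$ with the following property. For every unit vector $\nu$ and every $a\in\rr^{2n}$, some $\Pi\in\mathcal F$ satisfies
\begin{equation}\label{family}
|\nu_\Pi|\ge c_*\qquad\text{and}\qquad|\langle a,v_\Pi\rangle|\ge c_*|a-\langle a,\nu\rangle\nu|,
\end{equation}
where $v_\Pi$ is a unit vector of $\Pi\cap\nu^\perp$.

For $q\in\Sigma'$ let $k_\Pi(q)$ be the total curvature of the arc of $\Sigma\cap q\cdot\Pi$ of length $2$ centered at $q$. It is defined $|\nu_\Pi|\sigma$-almost everywhere. By \eqref{coarea}, Fubini's theorem on each curve, and \eqref{crofton},
\[
\int_{\Sigma'}k_\Pi|\nu_\Pi|\,d\sigma\le2\int_\Sigma|\hs|\,d\sigma.
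\]
Call $q\in\Sigma'\setminus\Sigma_0$ \emph{good} if $k_\Pi(q)\le\tau$ for each $\Pi\in\mathcal F$ with $|\nu_\Pi(q)|\ge c_*$. The remaining points of $\Sigma'$ have measure at most $C\tau^{-1}\int_\Sigma|\hs|\,d\sigma$.

Let $q$ be good, $\nu=\nu(q)$, $s=2^{-j}$ and $a=a(q,s)$. Following the arcs above for a length $s/2$, we obtain $|\langle a,v_\Pi\rangle|\le\tau+2\eta$. So $|a-\langle a,\nu\rangle\nu|\le C(\tau+\eta)$ by \eqref{family}. Let $e_i$ be a coordinate vector with $|\nu_i|\ge(2n)^{-1/2}$. If $\tau=\tau(n)$ and $\eta$ are small, \eqref{mu} gives $|a_i|\ge c\mu>2\eta$. Hence $q\cdot\lambda e_i\notin\Sigma$ for $s/2\le|\lambda|<s$. As $j$ is arbitrary, this holds for $0<|\lambda|<1$.

Thus a horizontal line with direction $e_i$ contains at most two good points with $|\nu_i|\ge(2n)^{-1/2}$. By \eqref{coarea}, the good points have measure at most $C$.
\end{proof}

\section{Continuation of flat pieces}\label{s:cont}
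A ball may meet several sheets of $S$. To tell them apart, let $\rho(q,q')$ be the infimum of the diameters of the paths in $S$ from $q$ to $q'$. On each component of $S$, $\rho\ge d$ is a distance inducing the usual topology. Its open balls $D(q,r)$ satisfy
\[
D(q,r)\subseteq S(q,r)\subseteq D(q,2r).
\]
The dimensional constant $A$ below is fixed in Section \ref{s:main}. The constants in this section do not depend on it.

\begin{definition}
We say that $S$ is \emph{$\eta$-regular at $(q,r)$} if $D=D(q,2r)$ satisfies:
\begin{itemize}
\item[(R1)] $\beta_D(q,s)\le\eta$ for $0<s\le r$;
\item[(R2)] $\rho(q,q')\le2d(q,q')$ for $q'\in D$;
\item[(R3)] $\sigma(D\cap B(q,s))\le As^N$ for $0<s\le r$.
\end{itemize}
\end{definition}
By (R2), $D\cap B(q,s)=D(q,2s)\cap B(q,s)$ for $s\le r$. So regularity at $(q,r)$ implies regularity at smaller scales. We write $P_q$ for the hyperplane $P_{q,1}$ of the set $D(q,2)$.

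\begin{lemma}\label{l:uniq}
Let $\gamma,\gamma':[0,1]\to S$ be paths with $\gamma(0)=\gamma'(0)$. Assume that, for all $\lambda$, $d(\gamma(\lambda),\gamma'(\lambda))<\frac12$ and \textup{(R2)} holds at $(\gamma(\lambda),1)$. Then $\rho(\gamma(1),\gamma'(1))\le2d(\gamma(1),\gamma'(1))$.
\end{lemma}
\begin{proof}
The continuous function $\rho(\gamma(\lambda),\gamma'(\lambda))$ starts at $0$ and, by (R2), omits $[1,2)$. So it stays below $1$, and (R2) applies at $\lambda=1$.
\end{proof}

Suppose that $0\in S$, and let $P$ be the hyperplane $P_q$ for $q=0$. For $x\in P$, let $\Gamma(x)$ be the set of endpoints of the paths $\gamma:[0,1]\to S$ with
\[
\gamma(0)=0\qquad\text{and}\qquad d(\gamma(\lambda),\lambda x)<\tfrac1{10}\quad\text{for all }\lambda\in[0,1].
\]
For an open convex set $E$ with $B_1\subseteq E\subseteq B_K$, let $\Gamma(E)=\bigcup_{x\in P\cap E}\Gamma(x)$. The defining paths lie in $\Gamma(E)$. Choose $j_K$ so that dividing any $[0,x]\subseteq B_K$ into $j_K$ equal parts gives pieces of diameter less than $\frac1{100}$. Then each point of $\Gamma(E)$ is joined to $0$ by a chain in $\Gamma(E)$ with $j_K$ steps of $\rho$-length less than $\frac14$.

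\begin{proposition}\label{p:cont}
For every $K\ge1$ there are $\eta_K,C_K>0$ with the following property. If $\eta\le\eta_K$ and $S$ is $\eta$-regular at $(q,1)$ for every $q\in\Gamma=\Gamma(E)$, then:
\begin{itemize}
\item[(i)] $P_q$ is $C_K\eta$-close to $P$ for all $q\in\Gamma$, and for each $x\in P\cap E$ there is $f(x)\in\Gamma(x)$ within $C_K\eta$ of $x$;
\item[(ii)] $\rho\le2d$ on $\Gamma\times\Gamma$;
\item[(iii)] if $q\in\Gamma$, $x\in P\cap E$ and $d(q,x)<\frac1{100}$, then $D(q,\frac1{20})\subseteq\Gamma(x)$;
\item[(iv)] $\Gamma\cap E$ is open and closed in $S\cap E$. If $E=B_K$ and $S\cap E$ is closed in $E$, it is a $C_K\eta$-sheet in $E$.
\end{itemize}
\end{proposition}
\begin{proof}
We take $\eta_K$ so small that Euclidean errors $C_K\eta$ are $d$-errors below $10^{-3}$.

(i) Let $q,q'\in\Gamma$ with $\rho(q,q')<\frac14$. By (R2), $D(q',2)\cap B(q',\frac12)\subseteq D(q,2)\cap B(q,1)$. By (R1) and \eqref{close}, $P_q$ and $P_{q'}$ are $C_K\eta$-close. The first claim follows along a chain of $j_K$ steps.

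For the second, set $x_j=jx/j_K$. Suppose that $q_j\in\Gamma(x_j)$ lies within $C_K\eta$ of $x_j$, starting from $q_0=0$. By the first claim and (R1), there is $q_{j+1}\in D(q_j,2)$ within $C_K\eta$ of $x_{j+1}$. By (R2), $\rho(q_j,q_{j+1})<\frac1{40}$. Appending a path of diameter less than $\frac1{40}$ shows that $q_{j+1}\in\Gamma(x_{j+1})$.

(ii) Let $q\in\Gamma(x)$ and $q'\in\Gamma(x')$. If $|x-x'|$ is so small that $d(\lambda x,\lambda x')<\frac1{100}$ for all $\lambda\in[0,1]$, we use Lemma \ref{l:uniq}. In general, take a fine subdivision $x=x_0,\dots,x_l=x'$ of $[x,x']$ and the chain $q,f(x_0),\dots,f(x_l),q'$. By the previous case its steps have $\rho$-length less than $0.21$. So there is a path from $q$ to $q'$ at $d$-distance less than $\frac14$ from $[x,x']$, and
\[
\rho(q,q')\le d(x,x')+\tfrac12\le d(q,q')+1.
\]
This suffices if $d(q,q')\ge1$. Otherwise $\rho(q,q')<2$, and (R2) applies.

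(iii) By (ii), $\rho(q,f(x))<0.022$. So each point of $D(q,\frac1{20})$ is joined to $f(x)$ by a path in $B(x,0.08)$. Append it to the path defining $f(x)$, and traverse it in a short time.

(iv) Let $q\in\Gamma\cap E$. By (i), and since $E\supseteq B_1$ is convex, $q$ lies within $C_K\eta$ of $P\cap E$. By (iii), $D(q,\frac1{20})\subseteq\Gamma$, which gives the first claim. With (ii), it also gives $\Gamma\cap B(q,s)=D(q,2)\cap B(q,s)$ for $s\le\frac1{40}$. So $\beta_\Gamma(q,s)\le\eta$ for these $s$. For $s\ge\frac1{40}$ and $B(q,s)\subseteq E$, (i) gives $\beta_\Gamma(q,s)\le C_K\eta$.
\end{proof}

\section{The stability estimate}\label{s:main}
In the next two lemmas $S$ is closed in an open set $U$, and $\kappa=\kappa(S,U)$ is smaller than a dimensional constant. Matrices carry the operator norm.

\begin{lemma}\label{l:M}
If $q\in S_0$, then $|M_q|\le C\kappa$.
\end{lemma}
\begin{proof}
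Let $M=M_q\ne0$ and $\Lambda=1+|M|$. Choose a unit vector $v$ with $|\langle Mv,v\rangle|=|M|$. Since $M$ is symmetric and $J$ is skew, $\ker(M-J)$ is isotropic. So $M-J$ has rank at least $n\ge2$. Hence there is $z_0$ with $(M-J)z_0=\Lambda\nu_0$, where $\nu_0\perp v$ is a unit vector.

Let $s_k\to0$. By \eqref{blow} there are $q_k\in S$ with $\Phi_{q,s_k}(q_k)\to(z_0,-\frac12\langle Mz_0,z_0\rangle)$, and then $\nh F(q_k)/(s_kTF(q))\to\Lambda\nu_0$. So $\Phi_{q_k,s_k}(S)$ has defining functions converging in $C^2_{\rm loc}$ to
\[
G=\langle\nu_0,z\rangle+\Lambda^{-1}\big(t+\tfrac12\langle Mz,z\rangle\big).
\]
We have $|\nh G-\nu_0|\le|z|$ and $Z_w^2G=\langle Mw,w\rangle/\Lambda$. Thus, for a small dimensional $c$ and large $k$, we have $|\hs|\ge|M|/(2\Lambda)$ on $\Phi_{q_k,s_k}(S)\cap B_c$. Since $|D^2G|\le1$, the implicit function theorem bounds below the area of the component through $0$ by a dimensional constant. Therefore $|M|/(1+|M|)\le C\kappa$, and the claim follows.
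\end{proof}

\begin{lemma}\label{l:base}
If $A$ is a large enough dimensional constant, $\mathcal K\subseteq S$ is compact and $\eta>C\kappa$, there is $r>0$ such that $S$ is $\eta$-regular at $(q,r)$ for all $q\in\mathcal K$.
\end{lemma}
\begin{proof}
We use \eqref{blow}, Lemma \ref{l:M} and compactness. They give $r>0$ such that, for $q\in\mathcal K$ and $s\le2r$, the set $\Phi_{q,s}(S)$ coincides in $B_2$ with a graph through $0$, over a hyperplane, with $C^1$ norm at most $C\kappa+o(1)$ as $r\to0$. For small $r$ this gives $\beta_S(q,s)\le\eta$ and $\sigma(S\cap B(q,s))\le As^N$. Lifting a segment to the graph, we join each point of $\Phi_{q,s}(S)\cap\overline B_1$ to $0$ by a path of diameter less than $2$. With $s=d(q,q')$, this gives $\rho(q,q')\le2d(q,q')$ for $q'\in S\cap B(q,2r)$. Hence (R2) holds, and $D(q,2r)\cap B(q,r)=S\cap B(q,r)$.
\end{proof}

We fix $A\ge4C_1$ as in Lemma \ref{l:base}.

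\begin{proposition}\label{p:ind}
There are $\eps,C>0$ with the following property. Let $S\ni0$ be closed in $B_{30}$, with $\kappa=\kappa(S,B_{30})\le\eps$. Then $S$ is $C\kappa$-regular at $(q,1)$ for all $q\in S\cap B_{10}$. Moreover, there is a $C\kappa$-sheet $\Sigma\ni0$ in $B_8$, open and closed in $S\cap B_8$, on which $\rho\le2d$.
\end{proposition}
\begin{proof}
Let $\eta>C_*\kappa$ be small, with $C_*$ large and chosen below. We prove, for $r=2^{-j}\le1$, that $S$ is $\eta$-regular at $(q,r)$ for all $q\in S\cap\overline B_{20-10r}$. For small $r$ this is Lemma \ref{l:base}.

Assume it for some $r\le\frac12$, and let $q\in S\cap\overline B_{20-20r}$. After applying $\Phi_{q,r}$, we know that $S$ is $\eta$-regular at scale $1$ at every point of $S\cap B_5$. We must prove regularity at $(0,2)$.

By Proposition \ref{p:cont}, $\Sigma=\Gamma(B_4)\cap B_4$ is a $C_4\eta$-sheet in $B_4$, it contains $D(0,4)$, and $\rho\le2d$ on it. This gives (R2) at $(0,2)$, and $D(0,4)\cap B_2=\Sigma\cap B_2$. It remains to check (R1) and (R3) for $1\le s\le2$. For $q'\in\Sigma$ we have
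\[
\Sigma\cap B(q',\tfrac12)\subseteq S(q',1)\subseteq D(q',2)\cap B(q',1),
\]
and the last set has measure at most $A$. By the definition of $\kappa$ and a covering argument,
\[
\int_\Sigma|\hs|\,d\sigma\le C(1+A)\kappa.
\]
We apply Proposition \ref{p:flat} to $\delta_{1/s}(\Sigma)\cap B_2$, with $\theta=1/C_4$. Its hypotheses hold if $\eta$ is small and $C_*$ is large, both depending only on $n$. It gives $\beta_\Sigma(0,s)\le\eta$. Proposition \ref{p:area}, together with (R3) at $(q_*,1)$, gives for small $\eps$
\[
\sigma(\Sigma\cap B_s)\le2C_1s^N+A(s/4)^N\le As^N.
\]
This closes the induction. We let $\eta\downarrow C_*\kappa$, and then apply Proposition \ref{p:cont} with $E=B_8$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:loc} and \ref{t:main}]
We may take $p=0$ and $r=\frac1{20}$. Let $\Sigma$ be the sheet of Proposition \ref{p:ind}, and let $\eta>0$ be any small number such that $\Sigma$ is an $\eta$-sheet and $\eta\ge\kappa$. Then
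\[
\Sigma\cap B_{2r}\subseteq S'\subseteq\Sigma.
\]
The area bounds follow from (R3) and Lemma \ref{l:sep}.

\textbf{Step 1.} Let $q\in\Sigma_0$. By \eqref{blow} and Lemma \ref{l:M}, $|a(q,s)|\le C\eta$ for small $s$. By Lemma \ref{l:slope}(i),
\begin{equation}\label{char}
|a(q,s)|\le C\eta\qquad\text{whenever }B(q,s)\subseteq B_8.
\end{equation}
Suppose that $q\ne q'$ are characteristic points of $\Sigma\cap B_1$, and let $s=3d(q,q')$. The point $(z',t')=\Phi_{q,s}(q')$ has norm $\frac13$. But \eqref{char} gives $|t'|\le C\eta$, and \eqref{char} with \eqref{slope} gives $|z'|\le C\eta$. This is a contradiction.

\textbf{Step 2.} Let $\ell$ and $\eta'$ be as in Lemma \ref{l:sep}, and let $x\in B_{1/2}$ satisfy $|\nh\ell(x)|\ge\frac1{20}$. We move along the horizontal line through $x$ with direction $\nh\ell(x)$, on which $\ell$ is affine. If $x\in\Phi_{q,s}(\Sigma)$, we reach $\{\ell=0\}$ at $d$-distance at most $C\eta'$. If $\ell(x)=0$, by Lemma \ref{l:sep} we reach $\Phi_{q,s}(\Sigma)$ at $d$-distance at most $C\eta'$.

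If $|a(0,1)|>\frac1{10}$, this applies to all $x\in B_r$, with $(q,s)=(0,1)$ and $P=P_{0,1}$. Otherwise Lemma \ref{l:slope}(ii) gives a characteristic point $q\in\overline B_{1/2}$, and we take $P=q\cdot\{t=0\}$. For $x\in(\Sigma\cup P)\cap B_r$ with $x\ne q$, let $s=3d(q,x)$. By \eqref{char} we may take $\ell=t$ and $\eta'=C\eta$. The point $\Phi_{q,s}(x)$ has norm $\frac13$ and $|t|\le C\eta$, so there $|\nh\ell|=|z|=\frac13$. In both cases $\dd_{0,r}(S',P)\le C\eta$. Letting $\eta\downarrow C\kappa$ proves the local statement.

\textbf{Step 3.} Let $S$ be closed and connected. If $\kappa(S,\hn)>\eps$, any hyperplane through $p$ satisfies $\dd_{p,r}(S,P)\le1$, which is enough. Otherwise Proposition \ref{p:ind} applies at every point and scale. By (R2) and connectedness, $\rho\le2d$ on $S\times S$. Hence $S\cap B(p,2r)\subseteq S(p,4r)$, and the global statements follow from the local one. Theorem \ref{t:main} follows from \eqref{holder}.
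\end{proof}

\begin{example}\label{e:sharp}
Let $\phi\in C^\infty_c(B_{1/2})$ vanish at $0$ but not identically on $\{y_1=0\}$. For small $\lambda>0$, the hypersurface $S=\{y_1=\lambda\phi\}$ has $\|\hs\|_{L^N}\le C_\phi\lambda$. Since it equals $\{y_1=0\}$ outside $B_{1/2}$, it has $\dd_{0,1}(S,P)\ge c_\phi\lambda$ for every $P$. So the linear rate is optimal.

Next, $S=\{(|z|-2)^2+t^2=1\}$ is compact, connected and non-characteristic. For $m<N$, the $L^m$ norm of $\hs$ on $\delta_\lambda(S)$ tends to $0$ with $\lambda$, while $\dd_{p,1}(\delta_\lambda(S),P)\ge c$ for every $P$. So no exponent below $2n+1$ can be used.
\end{example}

\section{The Korn-type inequality}\label{s:korn}
Fix $N<m<\infty$, and set $\omega=1-N/m$ and $\E(V)=\int_V|\hs|^m\,d\sigma$. Let $S$ be closed and connected, with $0<\E(S)<\infty$. With $\eps$ as in Proposition \ref{p:ind}, define
\[
\rad(q)=\max\{r>0\,:\,r^{m-N}\E(D(q,r))\le\eps^m\}.
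\]
This function is finite, has positive infimum, and is $1$-Lipschitz for $\rho$. Let $60s\le\rad(q)$. By \eqref{holder}, Proposition \ref{p:ind} applies to $\Phi_{q,s}(S(q,30s))$. Therefore $S$ is $\eta$-regular at $(q,s)$ with
\begin{equation}\label{decay}
\eta=Cs^\omega\E(D(q,60s))^{1/m}\le C\eps\,(s/\rad(q))^\omega,
\end{equation}
and, using also Lemma \ref{l:sep},
\begin{equation}\label{ahl}
cs^N\le\sigma(D(q,s))\le Cs^N.
\end{equation}

We need the interior estimate for the sub-Laplacian $\Delta_{\mathbb H}$ of $\mathbb H^{n-1}$ \cite{F}. For $1<m<\infty$ and $\psi$ of class $C^2$ on the ball $B_{2R}$ of $\mathbb H^{n-1}$,
\begin{equation}\label{folland}
\|T\psi\|_{L^m(B_R)}\le C_R\big(\|\Delta_{\mathbb H}\psi\|_{L^m(B_{2R})}+\|\psi\|_{L^m(B_{2R})}\big).
\end{equation}

\begin{lemma}\label{l:alpha}
There is $c_0\in(0,\frac1{60})$, depending only on $n$ and $m$, such that, if $S$ is non-characteristic,
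\[
\int_{D(q,c_0\rad(q))}|\alpha|^m\,d\sigma\le C\rad(q)^{N-m}\qquad\text{for all }q\in S.
\]
\end{lemma}
\begin{proof}
We may take $q=0$ and $\rad(0)=200$. Let $\Sigma\subseteq S(0,30)$ be the sheet of Proposition \ref{p:ind}, oriented by $\chi$. Let $q\in\Sigma\cap B_1$ and $s\le1$. Then $\beta_\Sigma(q,s)\le Cs^\omega$ by \eqref{decay}, and $|a(q,s)|>\frac1{10}$ by Lemma \ref{l:slope}(ii). Set $\hat a=a/|a|$. By \eqref{slope}, $\hat a(q,s/2)=\pm\hat a(q,s)+O(s^\omega)$. Summing over the scales and using \eqref{blow},
\[
\nu(q)=\pm\hat a(q,s)+O(s^\omega).
\]
For small $s$ and $q\in\Sigma\cap B_{s^2}$, \eqref{slope} also gives $\hat a(q,s/2)=\pm\hat a(0,s)+O(s^\omega)$. So $\nu(q)=\pm w+O(s^\omega)$, where $w=\nu(0)$. Since $\nu$ is continuous and $\rho\le2d$ on $\Sigma$, there is $s_1=s_1(n,m)$ such that $\langle\nu,w\rangle\ge\frac12$ on $\Sigma\cap B_{s_1}$ and $|\langle a(0,s_1),w\rangle|\ge\frac1{20}$.

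A horizontal line with direction $w$ therefore crosses $\Sigma\cap B_{s_1}$ always from the same side, hence at most once. By Lemma \ref{l:sep}, those passing through $B_{cs_1}$ do cross it. So $\Sigma$ coincides, in a ball of fixed radius, with $\{y\cdot\varphi(y)w\}$. Here $\varphi$ is a $C^2$ function on $(w^\perp\times\rr)\cap B_{cs_1}$, and $|\varphi|\le1$.

Take $F(y\cdot\lambda w)=\lambda-\varphi(y)$. Then $1\le|\nh F|\le2$ on the graph, $d\sigma=|\nh F|\,dy$ and $|\alpha|\le|T\varphi|$. A unit vector $v\perp w,Jw$ commutes with $w$. So $v'=v+(Z_v\varphi)w$ belongs to $\mathcal HTS$, and
\[
|Z_v^2\varphi|=|\nh F|\,|\hs(v',v')|\le C|\hs|.
\]
We apply \eqref{folland} to $\varphi$ on the left cosets of $\{w,Jw\}^\perp\times\rr$, and integrate over the cosets. This bounds $\int|\alpha|^m\,d\sigma$, on a ball of fixed radius, by $C(\E(D(0,200))+1)\le C$.
\end{proof}

The next estimate replaces an area growth assumption.

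\begin{lemma}\label{l:hardy}
It holds that $\int_S\rad^{-m}\,d\sigma\le C\E(S)$.
\end{lemma}
\begin{proof}
Let $L=2^{15}$, and let $k$ be a power of $2$ much larger than $L$. We claim that
\begin{equation}\label{rec}
\sigma\{k\le\rad<2k\}\le Ck^N\sigma\{L/2\le\rad<2L\}+C_k\,\E\{1\le\rad\le C_k\},
\end{equation}
with $C$ independent of $k$.

\textbf{Step 1.} For $q\in\{\rad>L/2\}$, let $U(q)$ be the set of points joined to $q$ by a chain in $\{\rad>L/2\}$ with at most $j_{10k}+1$ steps of $\rho$-length less than $60$. This relation is open and symmetric. By \eqref{ahl} and iterated covering, $\sigma(U(q))\le C_k$.

Let $\lambda_k>0$ be a small constant, depending on $k$ as required below. Call $q$ \emph{quiet} if $k\le\rad(q)<2k$ and $\E(U(q))<\lambda_k$. If $\rad(q)<2k$, then $\rad\le C_k$ on $U(q)$. So, by Fubini's theorem, the points of $\{k\le\rad<2k\}$ which are not quiet have measure at most $C_k\lambda_k^{-1}\E\{1\le\rad\le C_k\}$.

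\textbf{Step 2.} Let $q$ be quiet, and translate it to $0$. We use the notation of Section \ref{s:cont} with the ellipsoids $E_R=\{x:|\delta_{1/k}x|<R\}$. The points of $\Gamma(x)$ have $\rho$-distance at most $\|x\|+1$ from $0$. Hence
\begin{equation}\label{inner}
\rad>L+1\text{ on }\Gamma(x)\qquad\text{if }|\delta_{1/k}x|\le\tfrac14.
\end{equation}
Let $R\in[\frac14,10]$ be the largest number such that $\rad\ge L$ on $\Gamma=\Gamma(E_R)$. For $q'\in\Gamma$ we have $D(q',60)\subseteq U(0)$. By \eqref{decay}, $S$ is $\eta$-regular at $(q',1)$ with $\eta=C\lambda_k^{1/m}$. So Proposition \ref{p:cont} applies, with $K=10k$.

If $R=10$, part (iv) gives $D(0,3k)\subseteq\Gamma\subseteq U(0)$. This is impossible for small $\lambda_k$, because $\E(D(0,3k))>\eps^m(3k)^{N-m}$. So $R<10$. Take a path defining a point of $\Gamma(E_{R'})$ with $\rad<L$, where $R'$ is slightly larger than $R$, and stop it slightly early. We obtain $x\in P\cap E_R$ and $q_1\in\Gamma(x)$ with $\rad(q_1)<L+1$. By \eqref{inner}, $\bar x=\delta_{1/k}x$ satisfies $\frac14\le|\bar x|\le10$.

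\textbf{Step 3.} We show that there is $x_1\in P\cap B(x,1)$ with
\begin{equation}\label{cork}
P\cap B(x_1,c_1)\subseteq E_R,
\end{equation}
where $c_1\le\frac1{100}$ is independent of $k$. Write $\delta_{1/k}(x\cdot y)=\bar x+\mathcal Ay$, where $\mathcal A$ is linear and $ck^{-2}|y|\le|\mathcal Ay|\le Ck^{-1}|y|$. Consider $g(y)=|\bar x+\mathcal Ay|^2-R^2$ on the linear hyperplane $x^{-1}\cdot P$. We have $g(0)<0$ and $|D^2g|\le Ck^{-2}$. This hyperplane contains $y=x^{-1}$, for which $\mathcal Ay=-\bar x$. Differentiating in this direction shows that $|Dg(0)|\ge ck^{-2}$. Hence $g<0$ on a Euclidean ball of radius $c$ in $(x^{-1}\cdot P)\cap B_1$, and \eqref{cork} follows.

\textbf{Step 4.} Fix, independently of $q$, a maximal subset $Y$ of $\{L\le\rad\le L+5\}$ which is $c_1/2$-separated for $\rho$. By \eqref{ahl}, $\#Y\le C\sigma\{L/2\le\rad<2L\}$.

By Proposition \ref{p:cont}(ii), $\rho(f(x_1),q_1)<3$. So $L\le\rad(f(x_1))\le L+4$, and there is $y\in Y\cap D(f(x_1),c_1/2)$. By (iii), $y\in\Gamma$. By (i), $y$ lies within $C_k\eta$ of some $x_2\in P$, and $x_2\in E_R$ by \eqref{cork}. By (iii) again, $y\in\Gamma(x_2)$. Undoing the translation, we have attached to each quiet $q$ a point $y\in Y$ such that:
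\begin{itemize}
\item $d(q,y)<11k$ and $d(q,P_y)\le C_k\eta^{1/2}$;
\item there is a path $\gamma$ in $\{\rad\ge L\}$ from $y$ to $q$ with $d(\gamma(\lambda),(1-\lambda)y+\lambda q)<\frac18$ for all $\lambda$.
\end{itemize}

Choose $s_k\in(0,1)$ so that corresponding points of $[y,q]$ and $[y,q']$ are at $d$-distance less than $\frac18$ whenever $q,q'\in B(y,11k)$ and $d(q,q')<s_k$. If such $q$ and $q'$ are both attached to $y$, Lemma \ref{l:uniq} gives $q'\in D(q,2s_k)$. So, by \eqref{ahl}, the points of $B(q,s_k)$ attached to $y$ have outer measure at most $Cs_k^N$.

We require $\lambda_k$ to be so small that $C_k\eta^{1/2}<s_k/4$. A set of points attached to $y$ which is $s_k$-separated for $d$ then yields an $s_k/2$-separated subset of $P_y\cap B(y,12k)$. Hyperplanes satisfy the area bounds of Theorem \ref{t:main}, so such a set has at most $C(k/s_k)^N$ elements. Hence the points attached to $y$ have outer measure at most $Ck^N$. This proves \eqref{rec}.

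\textbf{Step 5.} Let $I(s)=s^{-m}\sigma\{s\le\rad<2s\}$. Applying \eqref{rec} to $\delta_{1/s}(S)$, we get
\[
I(ks)\le Ck^{N-m}\big(I(Ls/2)+I(Ls)\big)+C_k\,\E\{s\le\rad\le C_ks\}.
\]
Since $m>N$, we can fix $k$ with $Ck^{N-m}\le\frac14$. As $\inf\rad>0$, we have $I(2^j)=0$ for very negative $j$, and by induction every $I(2^j)$ is finite. Summing over dyadic $s$ gives, for every $l$,
\[
\sum_{j\le l}I(2^j)\le\frac12\sum_{j\le l}I(2^j)+C\E(S).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:korn}]
Let $N<m<\infty$. We may assume that $S$ is connected and $\E(S)<\infty$. If $\E(S)=0$, then $S$ is a non-characteristic hyperplane by Theorem \ref{t:main}, so $\alpha\equiv0$. Otherwise choose, for each $j\in\mathbb Z$, a maximal subset of $\{2^j\le\rad<2^{j+1}\}$ which is $c_02^j$-separated for $\rho$. Let $(q_i)$ be the collection of all these points. The balls $D(q_i,c_0\rad(q_i))$ cover $S$. By Lemma \ref{l:alpha}, \eqref{ahl} and Lemma \ref{l:hardy},
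\[
\int_S|\alpha|^m\,d\sigma\le C\sum_i\rad(q_i)^{N-m}\le C\int_S\rad^{-m}\,d\sigma\le C\E(S).
\]
The inequality follows from \eqref{norms}.

Let $1\le m\le N$. In the half-plane with coordinates $(|z|,t)$, take a smooth, properly embedded curve in $\{|z|\ge1\}$ which, outside a compact set, consists of two half-lines in $\{t=\pm1\}$. The corresponding hypersurface of revolution is closed. It is non-characteristic, because $z\perp Jz$ and $z\neq0$ on it. Its form $\hs$ is bounded and compactly supported. On the flat ends $|\alpha|=|z|^{-1}$ and $d\sigma=|z|\,dz$, so $\int|\alpha|^m\,d\sigma=\infty$.

Finally, let $m=\infty$ and $\varrho=(|z|^4+t^2)^{1/4}$. Choose smooth functions $\psi_j$ with $\psi_j=j$ near $0$, $\psi_j=0$ on $[1,\infty)$ and $|s\psi_j'(s)|+|s^2\psi_j''(s)|\le1$. Then $|\psi_j(s)|\le|\log s|$. Since $Z_v^2t=0$, the function $u_j=t\,\psi_j(\varrho)$ satisfies $|\nh u_j|+|Z_v^2u_j|\le C$ for unit vectors $v$, uniformly in $j$. For a small fixed $\lambda>0$, the hypersurfaces $\{y_1=\lambda u_j\}$ are closed and non-characteristic, and they satisfy $|\hs|\le C$. However, $|\alpha(0)|=\lambda j\to\infty$.
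\end{proof}

\end{document}
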